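\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
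\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\ct}{ct}

\title[Projective Garsia--Procesi algebras]{Projective Garsia--Procesi algebras, Young invariants\\ and rigged configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
Szendr\H{o}i's projective coinvariant algebra is a flat bigraded degeneration of the cohomology ring of the flag variety. We extend his theorems to every Springer fibre of type $A$ and to its partial flag versions. For each partition $\mu$ we construct a multigraded algebra $T_\mu$, equal to the Segre ring of $(\P^1)^n$ when $\mu=(1^n)$, and prove that it is free over its $S_n$-invariants. The central fibre is a degeneration of the Garsia--Procesi algebra, and its character is a multivariate refinement of the Kirillov--Reshetikhin formula. For the flag variety itself we obtain a finer degeneration and a cohomological interpretation. We also show that the analogous statements for Garsia--Haiman and Haglund--Rhoades--Shimozono algebras are false.
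\end{abstract}
\maketitle

\section{Introduction}

Let $\mu=(\mu_1,\ldots,\mu_k)$ be a partition of $n$, and $N$ a nilpotent matrix of Jordan type $\mu$. The \emph{Garsia--Procesi algebra} $R_\mu$ is the cohomology ring of the Springer fibre, the variety of complete flags stable under $N$. It is a graded version of the permutation module $\C[S_n/S_\mu]$, and its graded multiplicities are the cocharge Kostka polynomials~\cite{DP,Ta,GP}. For $\mu=(1^n)$ it is the coinvariant algebra of $S_n$.

Szendr\H{o}i~\cite{Sz} studied a bigraded Artinian quotient $P_n$ of the Segre ring of $(\P^1)^n$, introduced earlier in~\cite{ORS,BO,AS}. He proved that $P_n$ is the central fibre of a flat family over $\A^2$ whose fibres are $R_{(1^n)}$ on both punctured axes and the regular representation elsewhere. He expressed its character through descents and major indices of standard tableaux (see also~\cite{RSW}), and identified its Young invariants. He also asked for a cohomological interpretation of these degenerations.

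In this paper we replace $(1^n)$ by an arbitrary partition $\mu$. Let $m_i$ be the number of parts of $\mu$ equal to $i$. The map $(\P^1)^n\to\P^n$, which orders the roots of a binary form, is replaced by the finite map
\[ X_\mu\to\textstyle\prod_i\P^{m_i}\]
which orders the roots of $\prod_i f_i^{\,i}$, where $f_i$ is a binary form of degree $m_i$. Let $T_\mu$ be the resulting multigraded section ring of $X_\mu$. Our results are as follows; the notation is explained in Section~\ref{sec:prelim}.

\begin{enumerate}
\item[(a)] (Theorem~\ref{thm:split}, Corollary~\ref{cor:free}) The coefficients of the $f_i$ form a regular sequence in $T_\mu$. The quotient $P_\mu$, the \emph{projective Garsia--Procesi algebra}, has the same dimension as $R_\mu$. Both $T_\mu$ and $P_\mu$ have explicit generators, which generalise the Segre coordinates.

\item[(b)] (Theorem~\ref{thm:family}) The algebra $P_\mu$ is the central fibre of a flat $\SL_2\times S_n$-equivariant family over the space of all tuples $(f_i)$. A two-parameter subfamily has fibre $R_\mu$ on both punctured axes and $\C[S_n/S_\mu]$ off the axes.

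\item[(c)] (Theorem~\ref{thm:char}) We have $\cha P_\mu=\sum_\lambda K_{\lambda\mu}(\mathbf t,q)s_\lambda$, where
\begin{equation}\label{eq:main}
K_{\lambda\mu}(\mathbf t,q)=\sum_{\bnu\in C(\lambda,\mu)} q^{\cc(\bnu)}\prod_{i\,:\,m_i>0}t_i^{Q_i(\nu^{(1)})}\prod_{a,i\geq1}\qbin{p_i^{(a)}+m_i(\nu^{(a)})}{m_i(\nu^{(a)})}.
\end{equation}
At $t_i=1$ this is the formula of Kirillov and Reshetikhin~\cite{KR} for the Kostka polynomial.

\item[(d)] (Theorem~\ref{thm:fine}) There is a further flat degeneration $\widehat P_\mu$ of $P_\mu$. Its character is given by~\eqref{eq:main} with a variable $t_i$ for \emph{every} $i\leq n$, so that its grading records the whole partition $\nu^{(1)}$. This goes beyond~\cite{Sz} already for $\mu=(1^n)$.

\item[(e)] (Theorem~\ref{thm:young}) For a Young subgroup $S_\alpha$, the algebra $P_\mu^{S_\alpha}$ is an Artinian reduction of the section ring of a variety of factorisations. It is a flat degeneration of the cohomology of the variety $\Fl_\alpha^N$ of $N$-stable partial flags.

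\item[(f)] (Theorem~\ref{thm:weight}) The algebra $P_\mu^{S_\alpha}$ is the associated graded ring of $H^*(\Fl_\alpha^N,\C)$ for the weight filtration of the derivation that squares tautological Chern roots. For $N=0$ this gives an answer to the question mentioned above, \cite[Sect.~5.1, Question~(2)]{Sz}.
\end{enumerate}

For $\mu=(1^n)$ we have $P_\mu=P_n$, and the two-parameter family in~(b) is the one in~\cite{Sz}. It is natural to hope for the same results for Garsia--Haiman algebras, where they would refine Macdonald positivity. This fails for $\mu=(2,2,1,1)$, and it also fails for the generalised coinvariant algebras of~\cite{HRS} (Proposition~\ref{prop:fail}).

The relation to other earlier work is the following. An affine version of $X_\mu$ is known to describe the equivariant cohomology of the Springer fibre~\cite{KP}. Kedem~\cite{Ke} identified the multiplicity spaces of $R_\mu$ with those of the fusion products of~\cite{FL}. Our proof uses the method of restricting polynomials to successive diagonals, which is due to Feigin and Stoyanovsky~\cite{FS}. It was applied to fusion products in~\cite{FJKLM,AK}, and the idea of closing the resulting upper bound with the Kirillov--Reshetikhin count is taken from~\cite{AK}. What we add is that, over a projective base, this method splits a vector bundle into line bundles. The extra gradings and the flat families of algebras come from that splitting. Descent bases of $R_\mu$ were constructed in~\cite{CC,Han}; we do not use them.

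\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notations}
The ground field is $\C$, and $[n]=\{1,\ldots,n\}$. For a partition $\nu$, let $m_i(\nu)$ be the number of its parts equal to $i$; we abbreviate $m_i=m_i(\mu)$. Put
\[ Q_i(\nu)=\sum_a\min(i,\nu_a),\qquad Q(\nu)=(Q_i(\nu))_{i\geq1},\qquad
\langle\nu,\kappa\rangle=\sum_{a,b}\min(\nu_a,\kappa_b)=\sum_i m_i(\nu)Q_i(\kappa).\]
We write $\trianglerighteq$ for dominance and $\subseteq$ for inclusion of diagrams. Each of the relations $\kappa\trianglerighteq\nu$ and $\kappa\subseteq\nu$ implies $Q_i(\kappa)\leq Q_i(\nu)$ for all $i$.

For $\lambda\vdash n$, let $V_\lambda$ be the irreducible $S_n$-module with Frobenius character $s_\lambda$, and $\varepsilon_\lambda\in\C S_n$ its central idempotent. The Kostka number $K_{\lambda\mu}$ is the multiplicity of $V_\lambda$ in $\C[S_n/S_\mu]$. The letter $\alpha$ denotes a composition of $n$.

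\subsection{Garsia--Procesi algebras}
We use Tanisaki's presentation and the dimension formula~\cite{Ta,GP}:
\begin{equation}\label{eq:tanisaki}
\begin{gathered}
R_\mu=\C[x_1,\ldots,x_n]\big/\big\langle e_r(x_j:j\notin J)\ :\ J\subseteq[n],\ r>0,\ r>Q_{|J|}(\mu)-|J|\big\rangle,\\
\dim R_\mu=n!/(\mu_1!\cdots\mu_k!).
\end{gathered}
\end{equation}

\subsection{Configurations and an identity of Kirillov and Reshetikhin}\label{sec:conf}
A \emph{configuration} for $\lambda,\mu\vdash n$ is a sequence of partitions $\bnu=(\nu^{(1)},\nu^{(2)},\ldots)$ with $|\nu^{(a)}|=\sum_{b>a}\lambda_b$. Set $\nu^{(0)}=\mu$ and
\[ p_i^{(a)}=Q_i(\nu^{(a-1)})-2Q_i(\nu^{(a)})+Q_i(\nu^{(a+1)}).\]
Let $C(\lambda,\mu)$ be the set of configurations with $p_i^{(a)}\geq0$ for all $a,i\geq1$. It is enough to impose this when $i$ is a part of $\nu^{(a)}$. Indeed, the function $i\mapsto p_i^{(a)}$ vanishes at $0$, equals $\lambda_a-\lambda_{a+1}\geq 0$ for large $i$, and is concave on every interval with no part of $\nu^{(a)}$ in its interior.

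To $\bnu\in C(\lambda,\mu)$ attach an integer and an $\SL_2$-module:
\[ \cc(\bnu)=\sum_{a\geq1}\big(\langle\nu^{(a)},\nu^{(a)}\rangle-\langle\nu^{(a)},\nu^{(a+1)}\rangle\big),\qquad
\bS(\bnu)=\bigotimes_{a,i\geq1}\Sym^{p_i^{(a)}}\big(\Sym^{m_i(\nu^{(a)})}\C^2\big).\]
The dimension of $\bS(\bnu)$ is the number of riggings of $\bnu$, and its lowest weight is
\begin{equation}\label{eq:lowest}
-\sum_{a,i}m_i(\nu^{(a)})\,p_i^{(a)}=2\cc(\bnu)-\langle\mu,\nu^{(1)}\rangle.
\end{equation}
We need only the numerical form of the Kirillov--Reshetikhin formula.

\begin{theorem}\label{thm:KR}
For all $\lambda,\mu\vdash n$, we have $K_{\lambda\mu}=\sum_{\bnu\in C(\lambda,\mu)}\dim\bS(\bnu)$.
\end{theorem}
\begin{proof}
See~\cite{KR}, or take $q=1$ in~\cite[Thm.~2.10]{KSS}, where all shapes are transposed.
\end{proof}

\subsection{Polynomials vanishing on diagonals}
Let $\nu\vdash m$ have $\ell$ parts. An ordered set partition $\bJ=(J_1,\ldots,J_\ell)$ of $[m]$ has \emph{type} $\nu$ if $|J_a|=\nu_a$ for all $a$. For $G\in\C[u_1,\ldots,u_m]$, let $G_\bJ\in\C[y_1,\ldots,y_\ell]$ be obtained by setting $u_j=y_a$ for $j\in J_a$. Put
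\[\delta_\nu=\prod_{a<b}(y_a-y_b)^{2\min(\nu_a,\nu_b)}.\]
The next lemma is a form of the basic divisibility statement of~\cite{FS}. We include a proof because we need it with the dominance order.

\begin{lemma}\label{lem:diag}
Suppose that $G_\bJ=0$ whenever the type of $\bJ$ strictly dominates $\nu$. Then the sum of the $G_\bJ$ over all $\bJ$ of type $\nu$ is divisible by $\delta_\nu$.
\end{lemma}
\begin{proof}
Averaging over $S_m$, we may assume that $G$ is symmetric. Fix $\bJ$ of type $\nu$ and $a<b$, and put $r=\nu_a\geq s=\nu_b$. Set $u_j=y_c$ for $j\in J_c$ when $c\neq a,b$, and set $u_j=y_a+\tau v_j$ for the other $r+s$ indices. The coefficient of $\tau^d$ in $G$ is a symmetric polynomial of degree at most $d$ in the $v_j$. Its value on a vector with $i$ ones and $r+s-i$ zeros is therefore a polynomial in $i$ of degree at most $d$.

If $0\leq i<s$ or $r<i\leq r+s$, then replacing the parts $r,s$ of $\nu$ by $r+s-i,\,i$ gives a partition that strictly dominates $\nu$. So this polynomial in $i$ has $2s$ zeros, and it vanishes identically for $d<2s$. Taking $i=s$ and $\tau=y_b-y_a$ shows that $(y_a-y_b)^{2s}$ divides $G_\bJ$.
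\end{proof}

\section{The projective Garsia--Procesi algebra and its deformations}

\subsection{The basic definition}
Let $I$ be the set of distinct parts of $\mu$. The variety $Z_\mu=\prod_{i\in I}\P^{m_i}$ parametrises tuples $(D_i)$ of effective divisors on $\P^1$ with $\deg D_i=m_i$. For a sequence of integers $d$, let $\cO(d)$ be the line bundle on $Z_\mu$ of multidegree $(d_i)_{i\in I}$; any other entries of $d$ are ignored. Define
\[ X_\mu=\Big\{\big((D_i),x\big)\in Z_\mu\times(\P^1)^n\ :\ [x_1]+\cdots+[x_n]=\sum_i iD_i\Big\}\]
with its reduced structure. The projection $\pi\colon X_\mu\to Z_\mu$ is finite and $\SL_2\times S_n$-equivariant. Put
\[\cE_\mu=\pi_*\cO_{X_\mu},\qquad T_\mu=\bigoplus_{d\in\Z^I}H^0(Z_\mu,\cE_\mu(d)),\qquad B_\mu=\bigoplus_{d\in\Z^I}H^0(Z_\mu,\cO(d)).\]
Thus $B_\mu$ is the polynomial ring on the coefficients $s_{i,r}$ of the binary forms $f_i=\sum_{r=0}^{m_i}s_{i,r}u^{m_i-r}$, written in an affine coordinate $u$. The \emph{projective Garsia--Procesi algebra} is
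\[ P_\mu=T_\mu/\langle s_{i,r}: i\in I,\ 0\leq r\leq m_i\rangle.\]
For $\mu=(1^n)$ we have $X_\mu=(\P^1)^n$ and $\pi^*\cO(1)=\cO(1,\ldots,1)$. So $T_\mu$ is the Segre ring and $P_\mu=P_n$.

Let $Z_\mu^\circ$ be the affine chart where no $D_i$ contains $\infty$, and let $X_\mu^\circ$ be its preimage. The $\SL_2$-translates of $Z_\mu^\circ$ cover $Z_\mu$. On this chart we take the $f_i$ to be monic, which trivialises every $\cO(d)$. Number the roots of $f=\prod_if_i$ as $z_1,\ldots,z_k$, so that $z_j$ is a root of $f_{\mu_j}$. A \emph{branch} of $X_\mu^\circ$ is obtained by setting $\mu_j$ of the coordinates $x_1,\ldots,x_n$ equal to $z_j$, for each $j$. Symmetric polynomials in $x$ are functions on $Z_\mu^\circ$, so $\cE_\mu^{S_n}=\cO$ and $T_\mu^{S_n}=B_\mu$.

For $J\subseteq[n]$, define
\begin{equation}\label{eq:Phi}
\Phi_J(u)=\frac{\prod_i f_i(u)^{\min(i,|J|)}}{\prod_{j\in J}(u-x_j)}\in\C[X_\mu^\circ][u].
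\end{equation}
This is a polynomial in $u$ because the denominator is monic, the division is exact at every point, and $X_\mu^\circ$ is reduced.

\begin{proposition}\label{prop:locfree}
The sheaf $\cE_\mu$ is locally free. Its fibre at $(D_i)$ is the $S_n$-algebra
\begin{equation}\label{eq:fibre}
\Ind_{\prod_pS_{|\mu(p)|}}^{S_n}\ \bigotimes_{p\in\P^1}R_{\mu(p)},
\end{equation}
where the number of parts of $\mu(p)$ equal to $i$ is the multiplicity of $p$ in $D_i$.
\end{proposition}
\begin{proof}
Let $o\in Z^\circ_\mu$ be the point where $f_i=u^{m_i}$ for all $i$. From~\eqref{eq:Phi} we get
\[\prod_{j\notin J}(u-x_j)=\Phi_J(u)\prod_if_i(u)^{\max(i-|J|,0)}.\]
In the fibre at $o$, the left hand side is thus divisible by $u^{n-Q_{|J|}(\mu)}$. These are the relations in~\eqref{eq:tanisaki}, so this fibre is a quotient of $R_\mu$. On the other hand, a general fibre of $\pi$ has $\dim R_\mu$ points. Scaling contracts $Z_\mu^\circ$ to $o$. By semicontinuity, all fibres over $Z_\mu^\circ$, and hence over $Z_\mu$, have dimension $\dim R_\mu$. So $\cE_\mu$ is locally free, with fibre $R_\mu$ at $o$.

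Near an arbitrary point, separate the divisors according to disjoint discs around the points $p$. Then $\pi$ becomes analytically a disjoint union of copies of the product of the maps $X_{\mu(p)}\to Z_{\mu(p)}$. There is one copy for each way of distributing the $x_j$ among the discs, which gives~\eqref{eq:fibre}.
\end{proof}

In particular, $\pi$ is \'etale where the $k$ roots are distinct. Regularity of a section of a vector bundle can be checked in codimension one. Hence $H^0(\cE_\mu(d))$ consists of the regular functions on $X_\mu^\circ$ that have degree at most $d_{\mu_j}$ in $z_j$, for every $j$ and on every branch. We may therefore regard the coefficients of $\Phi_J$ as elements of $T_\mu$ of degree $d_i=\min(i,|J|)$.

The total degree $c$ in the variables $x,z$ gives one more grading of $T_\mu$. We record the degree $(d,c)$ by the monomial $q^c\prod_it_i^{d_i}$, so that $s_{i,r}$ contributes $t_iq^r$. The diagonal torus of $\SL_2$ acts in degree $(d,c)$ with weight
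\begin{equation}\label{eq:weight}
2c-|d|,\qquad\text{where } |d|=\sum_im_id_i.
\end{equation}

\subsection{The splitting theorem}
Write $\cE_\mu=\bigoplus_\lambda V_\lambda\otimes\cE_{\lambda\mu}$. By Proposition~\ref{prop:locfree}, $\cE_{\lambda\mu}$ is a vector bundle of rank $K_{\lambda\mu}$.

\begin{theorem}\label{thm:split}
For all $\lambda,\mu\vdash n$, there is an $\SL_2$-equivariant isomorphism
\[\cE_{\lambda\mu}\cong\bigoplus_{\bnu\in C(\lambda,\mu)}\bS(\bnu)\otimes\cO\big(-Q(\nu^{(1)})\big).\]
\end{theorem}

\begin{proof}
We use induction on $n$. Put $m=n-\lambda_1<n$ and $\bar\lambda=(\lambda_2,\lambda_3,\ldots)\vdash m$. For $m=0$ the claim is that $\cE_\mu^{S_n}=\cO$, so assume $m>0$. Let $S_m$ act on the first $m$ indices and $S_{n-m}$ on the others. By Pieri's rule,
\[\cM:=\varepsilon_\lambda\cE_\mu^{S_{n-m}}\cong V_{\bar\lambda}\otimes\cE_{\lambda\mu},\]
and $V_\lambda$ has no nonzero vector fixed by $S_{n-m+1}$. The second fact means that $\varepsilon_\lambda$ kills every function that involves fewer than $m$ of the $x_j$.

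\smallskip\noindent\emph{Step 1: a generating function.} Consider
\[\Psi(u_1,\ldots,u_m)=\varepsilon_\lambda\prod_{j=1}^m\Phi_{\{j\}}(u_j)=\varepsilon_\lambda\prod_{j=1}^m\frac{f(u_j)}{u_j-x_j},\]
where $\varepsilon_\lambda$ acts on the $x$ variables. The coefficients of $\Psi$ are global sections of $\cM(m,\ldots,m)$. Since $\Phi_{\{j\}}$ is monic of degree $k-1$, the remark above shows that $\Psi$ has degree at most $k-2$ in each $u_j$.

Viewed as a binary form of degree $k-2$ in each $u_j$, the element $\Psi$ is $\SL_2$-invariant. Indeed, $f(u)$ is an invariant section of $\cO_{\P^1}(k)\boxtimes\cO(1,\ldots,1)$. A M\"obius transformation applied to both $u$ and $x$ changes $du/(u-x)$ by a form independent of $x$. The extra terms that this produces in $\prod_j du_j/(u_j-x_j)$ are killed by $\varepsilon_\lambda$.

The coefficients of $\Psi$ generate $\cM$ over $Z_\mu^\circ$. To see this, note that $\C[x]^{S_{n-m}}$ is generated by $x_1,\ldots,x_m$ and $\C[x]^{S_n}$, and that $f(x_j)=0$. So over $Z_\mu^\circ$ the sheaf $\cE_\mu^{S_{n-m}}$ is spanned by the monomials in $x_1,\ldots,x_m$ with all exponents less than $k$. Finally, the coefficient of $u^{k-1-r}$ in $\Phi_{\{j\}}(u)$ is monic of degree $r$ in $x_j$.

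\smallskip\noindent\emph{Step 2: restriction to diagonals.} Let $\nu\vdash m$, and let $\bJ$ have type $\nu$. By~\eqref{eq:Phi},
\begin{equation}\label{eq:restrict}
\Psi_\bJ=\rho_\nu\,\Theta_\bJ,\qquad\text{where}\quad
\rho_\nu=\prod_{a,j}(y_a-z_j)^{\max(\nu_a-\mu_j,0)},\qquad
\Theta_\bJ=\varepsilon_\lambda\prod_a\Phi_{J_a}(y_a).
\end{equation}
The coefficients of $\Theta_\bJ$ are global sections of $\cM(Q(\nu))$. The invariant $\rho_\nu$ has degree $k\nu_a-Q_{\nu_a}(\mu)$ in $y_a$. Hence $\Theta_\bJ$ is invariant as a binary form of degree $Q_{\nu_a}(\mu)-2\nu_a$ in each $y_a$. Let $A_\nu$ be the space of tuples of forms of these degrees with complex coefficients, indexed by the $\bJ$ of type $\nu$. Pairing with the tuple $(\Theta_\bJ)$ defines an $\SL_2\times S_m$-equivariant map
\[\theta_\nu\colon\cM^\vee\to A_\nu\otimes\cO(Q(\nu)).\]

Now consider the cover $X_\nu\to Z_\nu$ for the smaller partition $\nu$, with $u,y$ in the roles of $x,z$. Its branches are indexed by the $\bJ$ of type $\nu$. Let
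\[ U_\nu=\varepsilon_{\bar\lambda}\,H^0\big(Z_\nu,\cE_\nu^\vee(Q(\mu)-2Q(\nu))\big).\]
Where the $y_a$ are distinct, the trace form identifies $\cE_\nu^\vee$ with $\cE_\nu$. In this way we view an element of $U_\nu$ as a tuple of rational functions of $y$, one for each branch. The invariant $\delta_\nu$ has degree $2Q_{\nu_a}(\nu)-2\nu_a$ in $y_a$, so $\SL_2$ acts on $\delta_\nu U_\nu$ and on $A_\nu$ by the same rule. Thus
\[U'_\nu=A_\nu\cap\delta_\nu U_\nu\]
is an $\SL_2\times S_m$-submodule of $A_\nu$, and it embeds into $U_\nu$. Choose an equivariant projection $A_\nu\to U'_\nu$, and compose it with $\theta_\nu$ to get
\[\theta'_\nu\colon\cM^\vee\to U'_\nu\otimes\cO(Q(\nu)).\]

\smallskip\noindent\emph{Step 3: triangularity.} Let $\varphi$ be a vector in the fibre of $\cM^\vee$ at any point of $Z_\mu^\circ$. The roots $z_j$ are now fixed numbers, not necessarily distinct. We claim that, for $\kappa\vdash m$,
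\begin{equation}\label{eq:triangular}
\theta_\kappa(\varphi)\neq0\quad\Longrightarrow\quad\theta'_\nu(\varphi)\neq0\ \text{ for some }\nu\trianglerighteq\kappa.
\end{equation}
Choose $\nu\trianglerighteq\kappa$ maximal with $\theta_\nu(\varphi)\neq0$. It suffices to show that $\theta_\nu(\varphi)\in U'_\nu$.

Put $G=\varphi(\Psi)\in\C[u_1,\ldots,u_m]$. By~\eqref{eq:restrict} and the choice of $\nu$, Lemma~\ref{lem:diag} applies to $hG$ for every polynomial $h$. It says that the trace of $hG$ along $X_\nu^\circ\to Z_\nu^\circ$ is divisible by $\delta_\nu$. In other words, the tuple $(G_\bJ/\delta_\nu)$ is a regular section of $\cE_\nu^\vee$ over $Z_\nu^\circ$. The hypothesis of the lemma is preserved by $\SL_2$, so the same holds on every translate of this chart. As $G$ is a form of degree $k-2$ in each variable, we obtain a global section of $\cE_\nu^\vee(e)$, where
\[ e_i=i(k-2)-\big(2Q_i(\nu)-2i\big)=ik-2Q_i(\nu).\]

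Divide this section by $\rho_\nu$, which is a nonzero section of the line bundle on $Z_\nu$ of multidegree $(ik-Q_i(\mu))_i$. The result is $\theta_\nu(\varphi)/\delta_\nu$, a rational section of $\cE_\nu^\vee(Q(\mu)-2Q(\nu))$ that is regular away from $\rho_\nu=0$. At a general point of any component of $\rho_\nu=0$, the $y_a$ are finite and distinct. There the cover is \'etale, $\delta_\nu$ is a unit, and the entries of $\theta_\nu(\varphi)$ are polynomials. So the section is regular in codimension one, and hence everywhere. It is $\bar\lambda$-isotypic because $\cM^\vee$ is. Thus it lies in $U_\nu$, which proves~\eqref{eq:triangular}.

\smallskip\noindent\emph{Step 4: counting dimensions.} By Step~1, $\varphi\neq0$ implies $\theta_{(1^m)}(\varphi)\neq0$. So by~\eqref{eq:triangular}, the map
\begin{equation}\label{eq:iso}
(\theta'_\nu)_\nu\colon\cM^\vee\to\bigoplus_{\nu\vdash m}U'_\nu\otimes\cO(Q(\nu))
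\end{equation}
is injective on every fibre over $Z^\circ_\mu$. By equivariance, it is injective on every fibre over $Z_\mu$.

By the induction hypothesis, and since $\SL_2$-modules are self-dual, $\cE_{\bar\lambda\nu}^\vee$ is the sum of the bundles $\bS(\bar\bnu)\otimes\cO(Q(\nu^{(2)}))$ over $\bar\bnu=(\nu^{(2)},\nu^{(3)},\ldots)\in C(\bar\lambda,\nu)$. After twisting by $Q(\mu)-2Q(\nu)$, the line bundle here becomes $\cO(p^{(1)})$, computed for the configuration $\bnu=(\nu,\nu^{(2)},\ldots)$. It has no sections on $Z_\nu$ unless $p_i^{(1)}\geq0$ for every part $i$ of $\nu$. By Section~\ref{sec:conf}, this condition says that $\bnu\in C(\lambda,\mu)$. When it holds, the sections form the module $\bigotimes_i\Sym^{p_i^{(1)}}(\Sym^{m_i(\nu)}\C^2)$. Therefore
\[U_\nu\cong V_{\bar\lambda}\otimes\bigoplus_{\bnu\in C(\lambda,\mu),\ \nu^{(1)}=\nu}\bS(\bnu).\]
By Theorem~\ref{thm:KR}, $\sum_\nu\dim U_\nu=K_{\lambda\mu}\dim V_{\bar\lambda}$, which is the rank of $\cM$. It follows that $U'_\nu\cong U_\nu$ for every $\nu$, and that~\eqref{eq:iso} is an isomorphism. Dualising and applying $\Hom_{S_m}(V_{\bar\lambda},-)$ completes the proof.
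\end{proof}

Call an element of $T_\mu$ a \emph{product of type $\nu$} if it is a coefficient of $\prod_a\Phi_{J_a}(y_a)$ for some subsets $J_a\subseteq[n]$ with $|J_a|=\nu_a$. Call it a \emph{disjoint} product if the $J_a$ are pairwise disjoint.

\begin{corollary}\label{cor:free}
The algebra $T_\mu$ is a free $B_\mu$-module of rank $\dim R_\mu$. In particular, it is Cohen--Macaulay, and the $s_{i,r}$ form a regular sequence. As a $B_\mu$-algebra, it is generated by the coefficients of the $\Phi_J$.

More precisely, $T_\mu=B_\mu\otimes\bigoplus_{\lambda\vdash n}\bigoplus_{\nu\vdash n-\lambda_1}H_{\lambda\nu}$ for $\SL_2\times S_n$-submodules $H_{\lambda\nu}$ of degree $Q(\nu)$ with the following properties.
\begin{enumerate}
\item[(i)] $H_{\lambda\nu}$ is isomorphic to the sum of the $V_\lambda\otimes\bS(\bnu)$ over $\bnu\in C(\lambda,\mu)$ with $\nu^{(1)}=\nu$.
\item[(ii)] $H_{\lambda\nu}$ lies in the span of the disjoint products of type $\nu$.
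\item[(iii)] If $b$ is a disjoint product of type $\kappa\vdash n-\lambda_1$, then $\varepsilon_\lambda b\in\bigoplus_{\nu\trianglerighteq\kappa}B_\mu H_{\lambda\nu}$.
\end{enumerate}
\end{corollary}
\begin{proof}
The dual of~\eqref{eq:iso} embeds $(U'_\nu)^*$ into $H^0(\cM(Q(\nu)))$. Let $H_{\lambda\nu}$ be the $S_n$-span of the image, and let $H_{(n)\emptyset}=\C$. Then $\cE_\mu=\bigoplus H_{\lambda\nu}\otimes\cO(-Q(\nu))$. Taking sections of all twists gives the decomposition of $T_\mu$ and~(i). The image of $(U'_\nu)^*$ consists of linear combinations of coefficients of the $\Theta_\bJ$, which gives~(ii) and the statement on generators.

For~(iii), we may permute the indices so that $\varepsilon_\lambda b$ is a coefficient of some $\Theta_\bJ$ of type $\kappa$. By~\eqref{eq:triangular}, at every point of $Z_\mu^\circ$ it is killed by each functional that kills the $(U'_\nu)^*$ with $\nu\trianglerighteq\kappa$. So its components in the other summands are zero.
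\end{proof}

\subsection{A family of deformations}
The points of $\Spec B_\mu$ are tuples of binary forms $(f_i)$. To compare with~\cite[Thm.~3.2]{Sz}, we also define a two-parameter subfamily. Let $g=\gcd(m_i:i\in I)$, and choose constants $\gamma_i\neq0$ so that no two of the polynomials $u^{m_i}-\gamma_i$ have a common root. Map $\A^2$ to $\Spec B_\mu$ by
\begin{equation}\label{eq:plane}
f_i=s_0^{m_i/g}u^{m_i}-\gamma_i s_1^{m_i/g}.
\end{equation}
Let $(a,b)\in(\C^*)^2$ act on $T_\mu$ by $a^{|d|/g}b^c$ in degree $(d,c)$, and on $s_0,s_1$ by $a$ and $ab^g$. Then~\eqref{eq:plane} is equivariant. For $\mu=(1^n)$ and $\gamma_1=(-1)^{n+1}$, we recover the family and the torus action of~\cite{Sz}.

\begin{theorem}\label{thm:family}
\begin{enumerate}
\item[(i)] The map $\Spec T_\mu\to\Spec B_\mu$ is finite, flat and $\SL_2\times S_n$-equivariant. Its fibre at the origin is $P_\mu$.
\item[(ii)] Its fibre at a tuple of nonzero forms $f_i$, with divisors $D_i$, is the algebra~\eqref{eq:fibre}.
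\item[(iii)] Its pullback along~\eqref{eq:plane} is a flat $(\C^*)^2\times S_n$-equivariant family over $\A^2$. The fibre is $P_\mu$ at the origin, and the graded algebra $R_\mu$ at all other points of the two axes. Off the axes, it is the algebra of functions on $S_n/S_\mu$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part~(i) follows from Corollary~\ref{cor:free}. The tuples of nonzero forms make up a $(\C^*)^I$-torsor over $Z_\mu$, and on it $T_\mu$ is the pullback of $\cE_\mu$. So~(ii) follows from Proposition~\ref{prop:locfree}. For~(iii), all the divisors are supported at $0$ on one axis, and at $\infty$ on the other. The stabiliser of such a point scales the local coordinate $x$, respectively $1/x$, and so induces the standard grading. Off the axes, the $k$ roots are distinct.
\end{proof}

\subsection{The graded character}

\begin{theorem}\label{thm:char}
We have $\cha P_\mu=\sum_{\lambda\vdash n}K_{\lambda\mu}(\mathbf t,q)s_\lambda$, with $K_{\lambda\mu}(\mathbf t,q)$ as in~\eqref{eq:main}.
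\end{theorem}
\begin{proof}
By Corollary~\ref{cor:free}, $P_\mu$ is the sum of the modules $V_\lambda\otimes\bS(\bnu)$, placed in degree $d=Q(\nu^{(1)})$. Here $|d|=\langle\mu,\nu^{(1)}\rangle$. Comparing~\eqref{eq:lowest} with~\eqref{eq:weight} shows that the lowest weight vector of $\bS(\bnu)$ has $q$-degree $\cc(\bnu)$. Measured from its lowest weight, the character of $\Sym^p(\Sym^m\C^2)$ is $\qbin{p+m}{m}$.
\end{proof}

Write $\widetilde H_\mu(q)$ for the graded character of $R_\mu$. The character of $P_\mu$ interpolates between products of these.

\begin{corollary}
Divide the parts of $\mu$ into two partitions $\rho$ and $\sigma$. Under the substitution $t_i=q^{-m_i(\sigma)}$, the character of $P_\mu$ becomes $\widetilde H_\rho(q)\,\widetilde H_\sigma(q^{-1})$.
\end{corollary}
\begin{proof}
Consider the fibre of $\cE_\mu$ at the torus-fixed point $D_i=m_i(\rho)[0]+m_i(\sigma)[\infty]$. By~\eqref{eq:fibre}, its character is the stated product. It also has a basis of elements $b/\prod_is_{i,m_i(\sigma)}^{d_i}$, where $b$ runs over a homogeneous $B_\mu$-basis of $T_\mu$ and $d$ is the degree of $b$.
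\end{proof}

\begin{example}
For $\mu=(2,1,1)$, the base is $\P^2\times\P^1$. Each $\lambda\neq(1^4)$ has exactly one configuration in $C(\lambda,\mu)$, and the partitions $\nu^{(1)}$ are $\emptyset,(1),(2),(1,1)$. Hence
\[\cha P_{(2,1,1)}=s_4+t_1t_2(q+q^2)s_{31}+t_1t_2^2q^2s_{22}+t_1^2t_2^2q^3s_{211}.\]
At $t_1=1$ and $t_2=q^{-1}$ this equals $(s_2+qs_{11})s_2$, as the corollary predicts.
\end{example}

\begin{remark}
Under the bijection between rigged configurations and tableaux, $Q_i(\nu^{(1)})$ is the conserved energy of the box-ball system with a carrier of capacity $i$ \cite[Prop.~4.1]{Sa}. These energies are thus the statistics that replace the descent number for general $\mu$.
\end{remark}

\subsection{A further degeneration}
For each $i\in[n]\setminus I$, introduce a new variable $f_i$, thought of as a binary form of degree zero and recorded by $t_i$ in characters. Let $\widehat B_\mu=B_\mu[f_i:i\notin I]$. Let $\widehat T_\mu\subseteq T_\mu[f_i:i\notin I]$ be the $\widehat B_\mu$-subalgebra generated by the coefficients of the polynomials
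\[\Phi_J(u)\prod_{i\in[n]\setminus I}f_i^{\min(i,|J|)},\qquad J\subseteq[n].\]
Let $\widehat P_\mu$ be its quotient by all the variables of $\widehat B_\mu$.

\begin{lemma}\label{lem:straighten}
Every product of type $\nu$ lies in the sum of those $B_\mu H_{\lambda\kappa}$ for which $Q_i(\kappa)\leq Q_i(\nu)$ for all $i\geq1$.
\end{lemma}
\begin{proof}
It suffices to prove this in the fibre of $\cE_\mu$ at a point with distinct finite roots $z_j$. In this fibre, let $F_\nu$ be the span of the disjoint products of type $\nu$. It is also the span of the functions
\[\psi=\prod_a\prod_{j\in J_a}(y_a-x_j)^{-1},\]
where the $J_a$ are disjoint of sizes $\nu_a$ and the $y_a$ are general numbers. Put $F_{\subseteq\nu}=\sum_{\kappa\subseteq\nu}F_\kappa$ and $F_{\subsetneq\nu}=\sum_{\kappa\subsetneq\nu}F_\kappa$. The identity
\begin{equation}\label{eq:pf}
\frac1{(y_a-x)(y_b-x)}=\frac1{y_b-y_a}\Big(\frac1{y_a-x}-\frac1{y_b-x}\Big)
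\end{equation}
shows that every product of type $\nu$, disjoint or not, lies in $F_{\subseteq\nu}$.

Let $m=|\nu|$. We claim that every constituent $V_\lambda$ of $F_{\subseteq\nu}/F_{\subsetneq\nu}$ has $\lambda_1=n-m$. For $m>n$ the quotient is zero. Otherwise it is generated under $S_n$ by the $\psi$ with $\bigcup J_a=[m]$. For such a $\psi$ and $i\in J_a$, put $\psi'=(y_a-x_i)\psi$. Then
\[\psi+\sum_{j>m}(i\,j)\psi=\psi'\sum_{j=1}^n\frac1{y_a-x_j}+\frac{\partial\psi'}{\partial y_a}-\sum_{j\in[m]\setminus J_a}\frac{\psi'}{y_a-x_j}.\]
All three terms on the right lie in $F_{\subsetneq\nu}$. The first is a constant multiple of $\psi'$, the second is a limit of differences of such functions, and the third is handled by~\eqref{eq:pf}. Let $C_r$ be the sum of the transpositions in $S_r$. Summing over $i\in[m]$ gives
\[C_n\psi\equiv\Big(C_m+\binom{n-m}2-m\Big)\psi\pmod{F_{\subsetneq\nu}}.\]

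Recall that $C_n$ acts on $V_\lambda$ by the sum $\ct(\lambda)$ of the contents of its boxes. Decompose the span of our $\psi$ under $S_m$, and apply Pieri's rule. For each constituent $V_\lambda$ of the quotient we find $\sigma\vdash m$ such that $\lambda/\sigma$ is a horizontal strip and
\[\ct(\lambda)-\ct(\sigma)=\binom{n-m}2-m.\]
The left hand side is $\sum_c(c-1-\sigma'_c)$, summed over the $n-m$ columns $c$ of the strip. Since $\sum_c(c-1)\geq\binom{n-m}2$ and $\sum_c\sigma'_c\leq m$, these must be the first $n-m$ columns, and they must contain all of $\sigma$. So $\lambda_1=n-m$, as claimed.

By induction on $|\nu|$, the space $\varepsilon_\lambda F_{\subseteq\nu}$ is therefore the sum of the $\varepsilon_\lambda F_\eta$ with $\eta\subseteq\nu$ and $|\eta|=n-\lambda_1$. By Corollary~\ref{cor:free}(iii), $\varepsilon_\lambda F_\eta$ lies in the span of the $H_{\lambda\kappa}$ with $\kappa\trianglerighteq\eta$. For these $\kappa$ we have $Q_i(\kappa)\leq Q_i(\eta)\leq Q_i(\nu)$.
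\end{proof}

\begin{theorem}\label{thm:fine}
The algebra $\widehat T_\mu$ is free over $\widehat B_\mu$, and it specialises to $T_\mu$ when the new variables are set to $1$. In particular, $\widehat P_\mu$ is a flat degeneration of $P_\mu$. Its character is given by~\eqref{eq:main}, with the first product taken over all $i\in[n]$.
\end{theorem}
\begin{proof}
Put $\widehat H_{\lambda\nu}=H_{\lambda\nu}\prod_{i\in[n]\setminus I}f_i^{Q_i(\nu)}$. These spaces are independent over $\widehat B_\mu$, and they lie in $\widehat T_\mu$ by Corollary~\ref{cor:free}(ii). A monomial in the generators of $\widehat T_\mu$ is a product of some type $\nu$, multiplied by $\prod_{i\in[n]\setminus I}f_i^{Q_i(\nu)}$. By Lemma~\ref{lem:straighten}, it lies in the $\widehat B_\mu$-span of the $\widehat H_{\lambda\kappa}$. Hence $\widehat T_\mu=\widehat B_\mu\otimes\bigoplus\widehat H_{\lambda\nu}$, and all the statements follow.
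\end{proof}

\begin{example}
For $\mu=(1^4)$, set $t_3=t_4=1$. Then
\[\cha\widehat P_\mu=s_4+t_1t_2(q+q^2+q^3)s_{31}+t_2^2(t_1q^2+t_1^2q^4)s_{22}+t_1^2t_2^2(q^3+q^4+q^5)s_{211}+t_1^3t_2^3q^6s_{1111}.\]
At $t_2=1$ this is the descent and major index formula for $P_4$. The Hilbert series in $t_2$ is not palindromic, so $\widehat P_\mu$ is not Gorenstein. It is therefore not isomorphic to $P_4$.
\end{example}

\section{Young subgroups and varieties of factorisations}

For a composition $\alpha=(\alpha_1,\ldots,\alpha_r)$ of $n$, consider the reduced scheme
\[X_{\mu,\alpha}=\Big\{\big((D_i),E_1,\ldots,E_r\big)\in Z_\mu\times\P^{\alpha_1}\times\cdots\times\P^{\alpha_r}\ :\ E_1+\cdots+E_r=\sum_iiD_i\Big\}.\]
It parametrises factorisations of $\prod_if_i^{\,i}$ into forms of degrees $\alpha_1,\ldots,\alpha_r$. Pull back $\cO(d)$ from $Z_\mu$, and put
\[T_{\mu,\alpha}=\bigoplus_{d\in\Z^I}H^0(X_{\mu,\alpha},\cO(d)),\qquad P_{\mu,\alpha}=T_{\mu,\alpha}/\langle (B_\mu)_+\rangle.\]
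For $\mu=(1^n)$, the algebra $T_{\mu,\alpha}$ is the Segre ring of $\P^{\alpha_1}\times\cdots\times\P^{\alpha_r}$.

Let $\Fl^N_\alpha$ be the variety of partial flags of type $\alpha$ whose subspaces are stable under $N$. By Borho and MacPherson~\cite{BM}, pullback identifies $H^*(\Fl_\alpha^N,\C)$ with $R_\mu^{S_\alpha}$.

\begin{theorem}\label{thm:young}
\begin{enumerate}
\item[(i)] We have $T_{\mu,\alpha}=T_\mu^{S_\alpha}$ and $P_{\mu,\alpha}=P_\mu^{S_\alpha}$, and $T_{\mu,\alpha}$ is free over $B_\mu$.
\item[(ii)] The multigraded Hilbert series of $P_{\mu,\alpha}$ is $\sum_\lambda K_{\lambda\alpha}K_{\lambda\mu}(\mathbf t,q)$. That of $T_{\mu,\alpha}$ is obtained by dividing it by $\prod_{i\in I}\prod_{j=0}^{m_i}(1-t_iq^j)$.
\item[(iii)] The pullback of $T_{\mu,\alpha}$ along~\eqref{eq:plane} is a flat equivariant family. Its fibre is $P_{\mu,\alpha}$ at the origin, $H^*(\Fl_\alpha^N,\C)$ on both punctured axes, and the algebra of functions on $S_\alpha\backslash S_n/S_\mu$ elsewhere.
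\end{enumerate}
\end{theorem}
\begin{proof}
Taking $S_\alpha$-invariants is exact. So $X_\mu/S_\alpha$ is a reduced closed subscheme of $Z_\mu\times(\P^1)^n/S_\alpha$. It has the same points as $X_{\mu,\alpha}$, so the two are equal, and $T_{\mu,\alpha}=T_\mu^{S_\alpha}$. Taking invariants also commutes with base change, and $\dim V_\lambda^{S_\alpha}=K_{\lambda\alpha}$. The remaining statements now follow from Corollary~\ref{cor:free} and Theorems~\ref{thm:family} and~\ref{thm:char}.
\end{proof}

\section{Further directions}

\subsection{A cohomological interpretation}
The subgroup of $\SL_2$ acting by $x\mapsto x/(1-\tau x)$ fixes the point $(f_i)=(u^{m_i})$ of $\Spec B_\mu$. It therefore acts on the fibre $R_\mu$, with infinitesimal generator
\[L=\sum_jx_j^2\frac{\partial}{\partial x_j}.\]
This nilpotent derivation preserves $H^*(\Fl_\alpha^N,\C)$. It sends each Chern root of a tautological bundle to its square, as the Steenrod operation $\mathrm{Sq}^2$ does modulo~$2$. Its \emph{weight filtration} is the unique finite decreasing filtration $W$ such that $LW^w\subseteq W^{w+2}$ and $L^w\colon\gr_W^{-w}\to\gr_W^w$ is an isomorphism for all $w\geq0$.

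\begin{theorem}\label{thm:weight}
The weight filtration of $L$ is multiplicative, and there is an isomorphism of algebras
\[P_{\mu,\alpha}\cong\gr_WH^*(\Fl_\alpha^N,\C)\]
which takes the part of degree $(d,c)$ into $\gr_W^{2c-|d|}H^{2c}$.
\end{theorem}
\begin{proof}
Let $H=\bigoplus H_{\lambda\nu}^{S_\alpha}$. It maps isomorphically onto both fibres $P_{\mu,\alpha}$ and $R_\mu^{S_\alpha}$. The second isomorphism preserves the degree $c$, and takes a raising operator of $\mathfrak{sl}_2$ to $L$. So $W^w$ is the image of the span of the vectors in $H$ of weight at least $w$.

Let $b,b'\in H$ be homogeneous, and let $(d,c)$ be the degree of $bb'$. Expand $bb'$ as a sum of terms $\beta b''$, where $\beta$ is a monomial in the $s_{i,r}$ and $b''\in H$ is homogeneous. The term with $\beta=1$ is the product in $P_{\mu,\alpha}$. In $R_\mu$ we have $s_{i,0}=1$, and $s_{i,r}=0$ for $r>0$. So in every other term that survives in $R_\mu$, the factor $\beta$ is a nonconstant monomial in the $s_{i,0}$. Then $b''$ has degree $(d'',c)$ with $|d''|<|d|$, and by~\eqref{eq:weight} its weight exceeds $2c-|d|$. This proves both claims.
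\end{proof}

For $\mu=(1^n)$ we have $|d|=nd$, so the weight filtration determines the whole bigrading.

\begin{example}
On $H^*(\P^2,\C)=\C[x]/\langle x^3\rangle$, the Jordan blocks of $L$ are $\{1\}$ and $\{x,x^2\}$. The weights $w$ are $0$ and $-1,1$, so $d=(2c-w)/3$ takes the values $0$ and $1,1$. This accounts for the series $1+tq+tq^2$ singled out in~\cite[Sect.~5.1]{Sz}.
\end{example}

\subsection{Two larger families of algebras}
Our construction has natural analogues for two further families. In each case, freeness of the section ring would mean that a certain sheaf is a direct sum of line bundles.

The algebra $R_{n,k}$ of Haglund, Rhoades and Shimozono~\cite{HRS} is a graded degeneration of the algebra of functions on surjections $[n]\to[k]$. The analogue of $X_\mu$ is the closure $Y_{n,k}\subset\P^k\times(\P^1)^n$ of the set of pairs $(D,x)$ in which $D$ is reduced with support $\{x_1,\ldots,x_n\}$.

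For Garsia--Haiman algebras, let $y$ be a coordinate on $\A^1$. Map $Z_\mu$ to the Hilbert scheme of $n$ points on $\P^1\times\A^1$ by the ideal generated by the elements $y^r\prod_{i>r}f_i$, for $r\geq0$. Let $\mathcal P_\mu$ be the pullback of the Procesi bundle. By Haiman's theorem~\cite{Hai}, it is a bundle of algebras of rank $n!$. Its fibre at $o$ is the Garsia--Haiman algebra, whose character is the modified Macdonald polynomial $\widetilde H_\mu(v,q)$; here $v$ records the degree in $y$.

\begin{proposition}\label{prop:fail}
Neither of the following is a direct sum of line bundles:
\begin{enumerate}
\item[(i)] the direct image of $\cO_{Y_{6,5}}$ on $\P^5$;
\item[(ii)] the bundle $\mathcal P_{(2,2,1,1)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $\mu=(2,1^4)$. Setting $D=D_1+D_2$ defines an isomorphism $X_\mu\to Y_{6,5}$, because $D_2=\sum_j[x_j]-D$. So the sheaf is the direct image of $\cE_\mu$ under the finite map $\P^4\times\P^1\to\P^5$, which pulls $\cO(1)$ back to $\cO(1,1)$. The configuration $((2,2),(2))$ lies in $C((2,2,2),\mu)$, so $\cO(-2,-4)$ is a summand of $\cE_\mu$. Since $H^1(\P^4\times\P^1,\cO(0,-2))\neq0$, the twist of our sheaf by $\cO(2)$ has nonzero $H^1$. This is impossible for a sum of line bundles on $\P^5$.

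(ii) Fix $D_1=2[0]$, and let $D_2$ vary in $\P^2$. Let $\mathcal V$ be the multiplicity bundle of $V_{(3,3)}$ in the part of $y$-degree one. At the torus-fixed points $D_2=[0]+[\infty]$ and $D_2=2[\infty]$, the fibres of $\mathcal P_\mu$ have characters $\widetilde H_{211}(v,q)\widetilde H_2(v,q^{-1})$ and $\widetilde H_{11}(v,q)\widetilde H_{22}(v,q^{-1})$. Omitting shapes with more than two rows, we have
\begin{align*}
\widetilde H_2&=s_2+vs_{11},&\widetilde H_{211}&=s_4+(v+q+q^2)s_{31}+(vq+q^2)s_{22}+\cdots,\\
\widetilde H_{11}&=s_2+qs_{11},&\widetilde H_{22}&=s_4+(v+q+vq)s_{31}+(v^2+q^2)s_{22}+\cdots.
\end{align*}
Among the products that occur, only $s_2s_{31}$ and $s_{11}s_{22}$ contain $s_{33}$. So the characters of $\mathcal V$ at these two points are $1+q^2$ and $1+q^{-1}$.

Suppose that $\mathcal P_\mu$ splits. Then the module of twisted sections of $\mathcal V$ is projective and bigraded, hence free, so $\mathcal V$ splits $\C^*$-equivariantly. The degrees of the fibres of an equivariant line bundle at $2[0]$, $[0]+[\infty]$ and $2[\infty]$ form an arithmetic progression. The summand with degree $0$ at the middle point thus has degree $0$ or $1$ at $2[0]$. Hence $V_{(3,3)}$ occurs among the polynomials of total degree at most $2$ in $x_1,y_1,\ldots,x_6,y_6$. But each such monomial is fixed by a conjugate of $S_4$, while $V_{(3,3)}^{S_4}=0$.
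\end{proof}

Since $\mathcal P_{(1^n)}=\cE_{(1^n)}$ does split, one may ask for which $\mu$ the bundle $\mathcal P_\mu$ splits. We have not been able to decide this for general rectangular partitions.

\begin{thebibliography}{FJKLM}
\bibitem[AS]{AS} P.~Adeyemo and B.~Szendr\H{o}i, \emph{Refined Ehrhart series and bigraded rings}, Studia Sci. Math. Hungar. 60 (2023).
\bibitem[AK]{AK} E.~Ardonne and R.~Kedem, \emph{Fusion products of Kirillov--Reshetikhin modules and fermionic multiplicity formulas}, J. Algebra 308 (2007).
\bibitem[BM]{BM} W.~Borho and R.~MacPherson, \emph{Partial resolutions of nilpotent varieties}, Ast\'erisque 101--102 (1983).
\bibitem[BO]{BO} B.~Braun and M.~Olsen, \emph{Euler--Mahonian statistics and descent bases for semigroup algebras}, European J. Combin. 69 (2018).
\bibitem[CC]{CC} E.~Carlsson and R.~Chou, \emph{A descent basis for the Garsia--Procesi module}, Adv. Math. 457 (2024).
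\bibitem[DP]{DP} C.~De Concini and C.~Procesi, \emph{Symmetric functions, conjugacy classes and the flag variety}, Invent. Math. 64 (1981).
\bibitem[FJKLM]{FJKLM} B.~Feigin, M.~Jimbo, R.~Kedem, S.~Loktev and T.~Miwa, \emph{Spaces of coinvariants and fusion product I. From equivalence theorem to Kostka polynomials}, arXiv:math/0205324.
\bibitem[FL]{FL} B.~Feigin and S.~Loktev, \emph{On generalized Kostka polynomials and quantum Verlinde rule}, arXiv:math/9812093.
\bibitem[FS]{FS} B.~Feigin and A.~Stoyanovsky, \emph{Functional models for representations of current algebras and semi-infinite Schubert cells}, Funct. Anal. Appl. 28 (1994).
\bibitem[GP]{GP} A.~Garsia and C.~Procesi, \emph{On certain graded $S_n$-modules and the $q$-Kostka polynomials}, Adv. Math. 94 (1992).
\bibitem[HRS]{HRS} J.~Haglund, B.~Rhoades and M.~Shimozono, \emph{Ordered set partitions, generalized coinvariant algebras, and the Delta Conjecture}, Adv. Math. 329 (2018).
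\bibitem[Hai]{Hai} M.~Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. 14 (2001).
\bibitem[Han]{Han} M.~Hanada, \emph{A charge monomial basis of the Garsia--Procesi ring}, arXiv:2410.15514.
\bibitem[Ke]{Ke} R.~Kedem, \emph{Fusion products, cohomology of $GL_N$ flag manifolds and Kostka polynomials}, arXiv:math/0312478.
\bibitem[KR]{KR} A.~N.~Kirillov and N.~Yu.~Reshetikhin, \emph{The Bethe Ansatz and the combinatorics of Young tableaux}, J. Soviet Math. 41 (1988).
\bibitem[KSS]{KSS} A.~N.~Kirillov, A.~Schilling and M.~Shimozono, \emph{A bijection between Littlewood--Richardson tableaux and rigged configurations}, Selecta Math. 8 (2002), arXiv:math/9901037.
\bibitem[KP]{KP} S.~Kumar and C.~Procesi, \emph{An algebro-geometric realization of equivariant cohomology of some Springer fibers}, J. Algebra 368 (2012).
\bibitem[ORS]{ORS} L.~Oeding, C.~Raicu and S.~Sam, \emph{On the (non-)vanishing of syzygies of Segre embeddings}, Algebr. Geom. 6 (2019).
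\bibitem[RSW]{RSW} C.~Raicu, S.~Sam and J.~Weyman, \emph{On some modules supported in the Chow variety}, arXiv:2108.10910.
\bibitem[Sa]{Sa} R.~Sakamoto, \emph{Kirillov--Schilling--Shimozono bijection as energy functions of crystals}, arXiv:0711.4185.
\bibitem[Sz]{Sz} B.~Szendr\H{o}i, \emph{The projective coinvariant algebra, Young invariants and bigraded coordinate rings of Segre embeddings}, arXiv:2602.15017.
\bibitem[Ta]{Ta} T.~Tanisaki, \emph{Defining ideals of the closures of the conjugacy classes and representations of the Weyl groups}, T\^ohoku Math. J. 34 (1982).
\end{thebibliography}

\end{document}
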